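\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{criterion}{Criterion}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cM}{\mathcal M}
\newcommand{\ball}{\mathbb B}
\newcommand{\eps}{\varepsilon}

\title[Mean dimension zero and $\cZ$-stability]{A short direct proof of the Elliott--Niu theorem\\ on mean dimension zero and $\cZ$-stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elliott and Niu proved that the crossed product of an infinite compact metrizable space by a minimal homeomorphism of mean dimension zero absorbs the Jiang--Su algebra. We give a short elementary proof. It starts from the definition of mean dimension and ends with explicit formulas for approximately central elements that approximately satisfy the dimension drop relations. It does not use the small boundary property, subhomogeneous algebras, Cuntz comparison, tracial $\cZ$-stability or nuclearity.
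\end{abstract}

\maketitle

\section{Introduction}

We prove the main theorem of \cite{EN}. Here $\cZ$ is the Jiang--Su algebra.

\begin{theorem}[Elliott--Niu]
Let $T$ be a minimal homeomorphism of an infinite compact metrizable space $X$. If $(X,T)$ has mean dimension zero, then $A=C(X)\rtimes_T\Z$ satisfies $A\cong A\otimes\cZ$.
\end{theorem}

The case $\dim X<\infty$ is due to Toms and Winter \cite{TW13}. Giol and Kerr \cite{GK} showed that minimality alone is not enough, and the converse of the theorem was recently announced in \cite{O2}.

\subsection*{Earlier proofs}
Elliott and Niu start from Lindenstrauss's theorem that the system has the small boundary property. They approximate an orbit-breaking subalgebra by subhomogeneous algebras of small dimension ratio, and compute its Cuntz semigroup as in \cite{To}. They then apply Winter's theorem on pure algebras \cite{W12}, and return to $A$ by the theory of centrally large subalgebras \cite{ABP}.

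The simplest earlier route known to us is through almost finiteness (see \cite[Theorem B]{Na}, and \cite{Ga} for an exposition of the method). It combines five theorems.
\begin{enumerate}
\item[(A)] Mean dimension zero gives the small boundary property \cite[Theorem 6.2]{L}. The proof uses general position and Baire category arguments.
\item[(B)] The action has dynamical comparison \cite[Theorem A]{Na}.
\item[(C)] These two properties give almost finiteness \cite[Theorem 6.1]{KS}.
\item[(D)] Almost finiteness gives tracial $\cZ$-stability \cite[proof of Theorem 12.4]{K}.
\item[(E)] For simple separable unital nuclear algebras, tracial $\cZ$-stability gives $\cZ$-stability \cite[Theorem 4.1]{HO}. This rests on Matui and Sato's work on property (SI) \cite{MS}.
\end{enumerate}
A third route combines Niu's bound on the radius of comparison \cite{Ni} with the recent solution of the Toms--Winter conjecture \cite{O1,E+,Th}.

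\subsection*{What is new}
Our contribution is a proof that uses none of these results. Apart from textbook facts, its only input is the standard description of $\cZ$-stability by generators and relations.

\begin{criterion}[{\cite[Proposition 2.3]{W10}}]
A separable unital C*-algebra $A$ is $\cZ$-stable if, for all $n\ge1$, $\eta>0$ and finite $\mathcal F\subset A$, there are a completely positive contractive (c.p.c.) order zero map $\varphi\colon M_n\to A$ and $v\in A$ such that
\[
\|v^*v-(1-\varphi(1))\|<\eta,\quad \|vv^*\varphi(e_{11})-vv^*\|<\eta,\quad \|[\varphi(b),a]\|<\eta,\quad \|[v,a]\|<\eta
\]
for all $a\in\mathcal F$ and all $b\in M_n$ of norm one.
\end{criterion}

The hypothesis just says that each dimension drop algebra $Z_{n,n+1}$ maps unitally to the central sequence algebra of $A$ \cite{RW,TW08}. The proofs in \cite{W12} and \cite{HO} also end by producing such maps. So this input is already part of both the original proof and the route (A)--(E).

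Three short arguments replace the machinery.
\begin{itemize}
\item \emph{Distinct thresholds} (Lemma~\ref{cut}). We cut different levels of one Rokhlin tower along different level sets of one partition of unity. An orbit segment then meets few cuts, by the definition of mean dimension. This count replaces (A) and (C).
\item \emph{Record lows of ergodic sums} (Lemma~\ref{move}). A single formula moves a small closed set into a larger open set. This replaces (B).
\item \emph{A formula for $v$} (Section~\ref{final}). We move the part of $X$ missed by $\varphi$ to nearby points and average over time. This replaces (E).
\end{itemize}
The gain does not come only from restricting to the group $\Z$: step (A) is already a theorem about $\Z$, and step (E) involves no group.

\subsection*{Borrowed ideas}
Lemma~\ref{tower} is a form of Niu's uniform Rokhlin property \cite{Ni}, and the function $\tau$ in its proof comes from \cite[Section 3]{L}. The conclusion of Lemma~\ref{cut} is essentially almost finiteness in measure \cite{KS}, and its proof is in the spirit of the Kolmogorov--Ostrand covers \cite{Os}. Lemma~\ref{move} is a weak form of (B), which goes back to \cite{GW} for Cantor systems. Its proof is a continuous version of matching parentheses. Proposition~\ref{cone} is a simple case of the construction of order zero maps from towers in \cite{C+,K}. The plan of first finding a large $\varphi$ and then absorbing its defect is that of \cite{MS}. Averaging orthogonal translates is a device from the study of equivariant property (SI); see \cite{Sz}. Everything we need from these sources is proved below.

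\section{Conventions}

Fix $(X,T)$ as in the theorem and a compatible metric $d$. Write $\ball(z,r)$ for open balls and put $\omega_f(r)=\sup\{|f(x)-f(y)|:d(x,y)\le r\}$. For open $U$, let $C_0(U)$ be the set of functions in $C(X)$ that vanish off $U$. An \emph{$N$-base} is an open set $B$ such that $B,TB,\dots,T^{N-1}B$ are pairwise disjoint.

For a finite open cover $\cU$, put $\cU^R=\bigvee_{k=0}^{R-1}T^{-k}\cU$. \emph{Mean dimension zero} \cite{LW} means that for every $\cU$ and $\eta>0$, and all large $R$, the cover $\cU^R$ has a finite open refinement in which each point lies in at most $\eta R$ members.

Let $\cM$ be the weak* compact set of $T$-invariant Borel probability measures. \emph{Every inequality involving $\mu$ is meant for all $\mu\in\cM$.} We use three standard facts.
\begin{enumerate}
\item[(F1)] By minimality and compactness, a nonempty open set $U$ satisfies $X=TU\cup\dots\cup T^RU$ for some $R$. Hence $U$ is infinite and $\mu(U)\ge1/R$. Also, $T$ has no periodic points.
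\item[(F2)] If $U$ is open and $\mu(U)>a$, then some $\chi\in C_0(U)$ with $0\le\chi\le1$ equals $1$ on an open set $U'$ with $\mu(U')>a$. Indeed, exhaust $U$ by increasing open sets $U_j$ with $\overline{U_j}\subset U$. The sets $\{\nu\in\cM:\nu(U_j)>a\}$ form an increasing open cover of $\cM$, so one of them is $\cM$. Now use Urysohn's lemma.
\item[(F3)] If $c\in C(X,\mathbb R)$ and $\int c\,d\mu<0$, then for each $x$ the sum $\sum_{j=0}^t c(T^jx)$ is negative for all large $t$. Indeed, every limit point of the empirical measures of $x$ lies in $\cM$.
\end{enumerate}

The algebra $A$ is generated by $C(X)$ and a unitary $u$ with $ufu^*=f\circ T^{-1}$. Thus $fu^t=u^t(f\circ T^t)$ and $u^tf=(f\circ T^{-t})u^t$. The latter identity gives
\begin{equation}\label{orth}
(u^th)^*(u^{t'}h')=0\qquad\text{if } h\in C_0(U),\ h'\in C_0(U')\text{ and } T^tU\cap T^{t'}U'=\emptyset.
\end{equation}

\section{Three dynamical lemmas}

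\begin{lemma}\label{tower}
For $N\ge1$ and $0<\kappa<1$ there is an $N$-base $B$ with $N\mu(B)>\kappa$.
\end{lemma}

\begin{proof}
Fix an irrational $\alpha\in(\kappa/N,1/N)$. For each $j\ge1$ choose a closed ball $Y_j$ with $j$ pairwise disjoint translates, so that $\mu(Y_j)\le1/j$. Choose a continuous $H_j\colon X\to[0,1]$ that equals $1$ off $Y_j$ and vanishes on a nonempty open set. Put
\[
\tau_j(x)=\sum_{k\ge1}H_j(T^{-1}x)H_j(T^{-2}x)\cdots H_j(T^{-k}x).
\]
By (F1), all but finitely many terms vanish identically, so $\tau_j$ is continuous. Also $\tau_j(Tx)=H_j(x)(1+\tau_j(x))$. Hence the map $\theta_j=\alpha\tau_j \bmod 1$ from $X$ to $\mathbb R/\Z$ satisfies
\begin{equation}\label{rot}
\theta_j(Tx)=\theta_j(x)+\alpha\qquad(x\notin Y_j).
\end{equation}
The open set $B_j=\theta_j^{-1}((0,\alpha))\setminus\bigcup_{k=0}^{N-1}T^{-k}Y_j$ is an $N$-base, because $\theta_j$ maps the sets $T^kB_j$, $0\le k<N$, into the disjoint arcs $(k\alpha,(k+1)\alpha)$.

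Suppose that for each $j$ some $\nu_j\in\cM$ has $\nu_j(B_j)\le\kappa/N$. By \eqref{rot} and $\nu_j(Y_j)\to0$, every limit point of the measures $(\theta_j)_*\nu_j$ is invariant under rotation by $\alpha$. So these measures converge to Lebesgue measure. Since $(0,\alpha)$ is open and $N\nu_j(Y_j)\to0$, we get $\liminf\nu_j(B_j)\ge\alpha>\kappa/N$, a contradiction.
\end{proof}

The next lemma is the only place where mean dimension enters.

\begin{lemma}\label{cut}
Let $N\ge1$ and $0<\kappa<1$, and let $\cU$ be a finite open cover of $X$. There is an $N$-base $V$ with $N\mu(V)>\kappa$ that is a finite disjoint union of open pieces, each contained in a member of $\cU$.
\end{lemma}

\begin{proof}
Choose $M$ and an open refinement $\{W_1,\dots,W_I\}$ of $\cU^{MN}$ in which each point lies in at most $(1-\sqrt\kappa)M$ members. Take a partition of unity $\psi_i\in C_0(W_i)$ and \emph{distinct} numbers $s_0,\dots,s_{M-1}\in(0,1/I)$. By Lemma~\ref{tower} there is an $MN$-base $B$ with $MN\mu(B)>\sqrt\kappa$. Put
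\[
B_{m,i}=\{x\in B:\ \psi_i(x)>s_m,\text{ and }\psi_{j}(x)<s_m\text{ for all }j<i\},\qquad
V=\bigcup_{m,i}T^{mN}B_{m,i}.
\]
For fixed $m$, the $B_{m,i}$ are disjoint open subsets of $B$. So the union defining $V$ is disjoint, and $V$ is an $N$-base. The piece $T^{mN}B_{m,i}$ lies in $T^{mN}W_i$, hence in a member of $\cU$.

Let $x\in B$. Since $\max_i\psi_i(x)\ge1/I>s_m$, the point $x$ lies in $\bigcup_iB_{m,i}$ unless $s_m$ is one of the numbers $\psi_i(x)$. At most $(1-\sqrt\kappa)M$ of these numbers are nonzero, and the $s_m$ are distinct. So $x\in\bigcup_iB_{m,i}$ for at least $\sqrt\kappa M$ values of $m$. Integrating over $B$ gives
\[
N\mu(V)=N\sum_{m,i}\mu(B_{m,i})\ge\sqrt\kappa\,MN\mu(B)>\kappa.\qedhere
\]
\end{proof}

\begin{lemma}\label{move}
Let $E$ be closed and $O$ open, with $\mu(E)<\delta$ and $\mu(O)>3\delta$. Then $E$ is covered by open sets $U_1,U_2,\dots$ such that the sets $T^tU_t$ are pairwise disjoint subsets of $O$.
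\end{lemma}

\begin{proof}
Apply (F2) to $X\setminus E$ and to $O$. This gives continuous $a,b\colon X\to[0,1]$ with $a=1$ on $E$, $b=0$ off $O$, $\int a\,d\mu<\delta$ and $\int b\,d\mu>3\delta$. The function $c=3a-b$ satisfies $c\ge-1$ everywhere, $c\ge2$ on $E$, $c\ge0$ off $O$, and $\int c\,d\mu<0$. Put $S_t=\sum_{j=0}^tc\circ T^j$ and define the open sets
\[
U_t=\{x:\ 0<S_t(x)<S_j(x)\text{ for all }0\le j<t\}\qquad(t\ge1).
\]

Let $x\in E$. By (F3) there is a least $t\ge1$ with $S_t(x)<S_0(x)$. Then $S_t(x)<S_0(x)\le S_j(x)$ for $j<t$, and $S_t(x)\ge S_{t-1}(x)-1\ge S_0(x)-1>0$. So $x\in U_t$.

If $x\in U_t$, then $c(T^tx)=S_t(x)-S_{t-1}(x)<0$, so $T^tx\in O$.

Finally, let $x\in U_t$ and $T^tx=T^sy$ with $1\le s<t$. Then $S_s(y)=S_t(x)-S_{t-s-1}(x)<0$, so $y\notin U_s$.
\end{proof}

\section{The order zero map}

We now split most of $X$ into $n$ parallel families of long orbit segments that stay close to each other. The matrix units will permute these families.

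\begin{proposition}\label{cone}
Let $n\ge1$ and $0<\delta<1$. There are a c.p.c.\ order zero map $\varphi\colon M_n\to A$, a closed set $E$ and an open set $O$ such that:
\begin{enumerate}
\item[(a)] $\|[\varphi(b),u]\|\le\delta$ and $\|[\varphi(b),f]\|\le2\omega_f(\delta)$ for $\|b\|\le1$ and $f\in C(X)$;
\item[(b)] $\varphi(1)$ and $\varphi(e_{11})$ lie in $C(X)$, with $\varphi(1)=1$ off $E$ and $\varphi(e_{11})=1$ on $O$;
\item[(c)] $\mu(E)<\delta$, and $n\mu(O\cap\ball(z,r+\delta))\ge\mu(\ball(z,r))-\delta$ for all $z\in X$ and $r>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\kappa=(1-\delta)^{1/3}$. Choose $\ell$ and a function $\lambda\colon\Z\to[0,1]$ that vanishes off $\{0,\dots,\ell-2\}$, equals $1$ at $\kappa\ell$ or more points, and satisfies $|\lambda(k)-\lambda(k-1)|\le\delta$ for all $k$. A long trapezoid will do. Let $\cU$ be a finite open cover by sets of diameter less than $\delta$, and choose $K$ with $K-n|\cU^\ell|\ge\kappa K$.

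\emph{Grouping.} Let $V$ be given by Lemma~\ref{cut} for $N=K\ell$, the number $\kappa$ and the cover $\cU^{K\ell}$. Let $P$ be a piece of $V$. Assign each of the $K$ sets $P,T^\ell P,\dots,T^{(K-1)\ell}P$ to a member of $\cU^\ell$ that contains it. Split the sets assigned to each member into $n$-tuples, with fewer than $n$ left over. This uses at least $\kappa K$ of the $K$ sets.

Do this for every piece, and list the resulting tuples as $(T^{t_{p1}}V_p,\dots,T^{t_{pn}}V_p)$, where $t_{p1}=0$ and $p$ runs over a finite set. The sets $T^{t_{pi}+k}V_p$, for all $p$, $i$ and $0\le k<\ell$, are pairwise disjoint, and
\begin{equation}\label{mass}
n\ell\,\mu\Big(\bigcup_pV_p\Big)\ge\kappa K\ell\,\mu(V)>\kappa^2.
\end{equation}
Put $D_p=\bigcup_{k=0}^{\ell-1}T^kV_p$ and $D=\bigcup_pD_p$. Define $\pi_i\colon D\to X$ by $\pi_i=T^{t_{pi}}$ on $D_p$. The maps $\pi_1,\dots,\pi_n$ are injective, open and measure preserving, and their images are disjoint. Since $V_p$ and $T^{t_{pi}}V_p$ lie in one member of $\cU^\ell$,
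\begin{equation}\label{close}
d(\pi_i(x),x)<\delta\qquad(x\in D).
\end{equation}

\emph{Definition of $\varphi$, $O$ and $E$.} By \eqref{orth}, the formula
\[
\Phi(h\otimes e_{ij})=u^{t_{pi}}hu^{-t_{pj}}\qquad(h\in C_0(D_p))
\]
defines a $*$-homomorphism from $C_0(D)\otimes M_n=\bigoplus_pC_0(D_p)\otimes M_n$ to $A$. By \eqref{mass} and (F2), some $\chi\in C_0(\bigcup_pV_p)$ with $0\le\chi\le1$ equals $1$ on an open set $V'$ with $n\ell\mu(V')>\kappa^2$. Put
\[
g=\sum_k\lambda(k)\,\chi\circ T^{-k},\qquad \varphi(b)=\Phi(g\otimes b),\qquad O=\bigcup_{\lambda(k)=1}T^kV',\qquad E=X\setminus\bigcup_i\pi_i(O).
\]
Then $g\in C_0(D)$, $0\le g\le1$, $g=1$ on $O$, and $\|g\circ T^{-1}-g\|\le\delta$. In particular $\varphi$ is c.p.c.\ and of order zero.

(a) Since $\lambda(\ell-1)=0$, the component of $g$ in $C_0(D_p)$ stays in $C_0(D_p)$ when composed with $T^{-1}$. Hence $u\varphi(b)u^*=\Phi((g\circ T^{-1})\otimes b)$, which gives the first estimate. Next, $[f,\varphi(b)]=\Phi([\hat f,g\otimes b])$, where $\hat f=\operatorname{diag}(f\circ\pi_1,\dots,f\circ\pi_n)$. By \eqref{close}, $\hat f(x)$ is within $\omega_f(\delta)$ of the scalar $f(x)$. This gives the second estimate.

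(b) The element $\varphi(e_{ii})$ is the function equal to $g\circ\pi_i^{-1}$ on $\pi_i(D)$ and to $0$ elsewhere. It equals $1$ on $\pi_i(O)$, and $\pi_1$ is the identity on $D$.

(c) We have $1-\mu(E)=n\mu(O)\ge n\kappa\ell\mu(V')>\kappa^3=1-\delta$. By \eqref{close}, the ball $\ball(z,r)$ is covered by $E$ and the $n$ sets $\pi_i(O\cap\ball(z,r+\delta))$. This gives the second inequality.
\end{proof}

\section{Proof of the theorem}\label{final}

Fix $n\ge1$, $\eps>0$ and a finite set $F\subset C(X)$. We shall find a c.p.c.\ order zero map $\varphi\colon M_n\to A$ and a contraction $v\in A$ with
\begin{equation}\label{goal}
\|v^*v-(1-\varphi(1))\|\le\eps,\quad \|(1-\varphi(e_{11}))v\|\le\eps,\quad \|[v,a]\|\le\eps,\quad \|[\varphi(b),a]\|\le2\eps
\end{equation}
for $a\in F\cup\{u\}$ and $\|b\|\le1$. This suffices for the Criterion, because $v$ and $\varphi(b)$ are contractions and $A$ is generated by $C(X)$ and the unitary $u$.

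\subsection*{Constants}
Make the following choices, in order. The third and fifth are possible by (F1). From now on, $k$ ranges over $0,\dots,L-1$.
\begin{enumerate}
\item[1.] An integer $L$ with $2/\sqrt L\le\eps$.
\item[2.] A number $\rho>0$ with $\omega_{f\circ T^k}(2\rho)\le\eps$ for all $f\in F$ and all $k$.
\item[3.] A finite set $Q\subset X$ such that the balls $\ball(z,\rho)$, $z\in Q$, cover $X$, and the points $T^kz$ are distinct for distinct pairs $(z,k)$.
\item[4.] A number $r\in(0,\rho/2)$ such that the sets $T^k\ball(z,2r)$ are disjoint for distinct pairs $(z,k)$ with $z\in Q$.
\item[5.] A positive number $\delta<\min(r,\eps/L)$ with $(3n+1)\delta<\mu(\ball(z,r))$ for all $z\in Q$.
\end{enumerate}
Let $\varphi,E,O$ be given by Proposition~\ref{cone}. The last inequality in \eqref{goal} holds by (a). Write $h_0=1-\varphi(1)$ and $h_1=\varphi(e_{11})$. By (b) these are continuous functions from $X$ to $[0,1]$, and by (a)
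\begin{equation}\label{slow}
\|h_i\circ T^{-k}-h_i\|\le k\delta\le\eps\qquad(i=0,1).
\end{equation}

\subsection*{Moving $E$ a short distance into $O$}
By (c), we have $\mu(E)<\delta$ and $\mu(O\cap\ball(z,2r))>3\delta$ for each $z\in Q$. Apply Lemma~\ref{move} to $E$ and $O\cap\ball(z,2r)$, and intersect the resulting open sets with $\ball(z,\rho)$. As $z$ runs over $Q$, these sets cover $E$. A finite subcover consists of open sets $G_j$, with associated integers $t_j$, such that
\begin{enumerate}
\item[(i)] $T^{t_j}G_j\subset O$;
\item[(ii)] $d(T^{t_j}x,x)<2\rho$ for $x\in G_j$;
\item[(iii)] the sets $T^{t_j+k}G_j$ are disjoint for distinct pairs $(j,k)$.
\end{enumerate}
Here (ii) holds because $x$ and $T^{t_j}x$ lie in the same ball $\ball(z,\rho)$. In (iii), sets with the same $(z,k)$ are disjoint by Lemma~\ref{move}, and sets with different $(z,k)$ are disjoint by the choice of $r$.

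\subsection*{The element $v$}
Since $h_0$ vanishes off $E$, a partition of unity gives nonnegative $g_j\in C_0(G_j)$ with $\sum_jg_j^2=h_0$. Put $g_{jk}=L^{-1/2}\,g_j\circ T^{-k}\in C_0(T^kG_j)$ and
\[
w=\sum_ju^{t_j}g_j,\qquad v=\frac1{\sqrt L}\sum_{k}u^kwu^{-k}=\sum_{j,k}u^{t_j}g_{jk}.
\]
By (iii) and \eqref{orth},
\[
w^*w=h_0,\qquad v^*v=\sum_{j,k}g_{jk}^2=\frac1L\sum_kh_0\circ T^{-k}.
\]
So $w$ and $v$ are contractions, and $\|v^*v-h_0\|\le\eps$ by \eqref{slow}. Telescoping gives
\[
\|[v,u]\|=\|uvu^*-v\|=L^{-1/2}\|u^Lwu^{-L}-w\|\le2/\sqrt L\le\eps.
\]

For the two remaining estimates, suppose that $a_{j}\in C(X)$ satisfies $|a_{j}|\le\eps$ on $\bigcup_kT^kG_j$ for each $j$. Then (iii) and \eqref{orth} give
\begin{equation}\label{est}
\Big\|\sum_{j,k}u^{t_j}a_{j}g_{jk}\Big\|^2=\Big\|\sum_{j,k}|a_{j}|^2g_{jk}^2\Big\|\le\eps^2.
\end{equation}
For $f\in F$, take $a_j=f\circ T^{t_j}-f$. The bound on $a_j$ holds by (ii) and the choice of $\rho$, and \eqref{est} says that $\|[f,v]\|\le\eps$.

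Finally, take $a_j=(1-h_1)\circ T^{t_j}$. Since $h_1=1$ on $O$, \eqref{slow} gives $1-h_1\le\eps$ on each $T^kO$. So the bound on $a_j$ holds by (i), and \eqref{est} says that $\|(1-h_1)v\|\le\eps$.

This proves \eqref{goal}, and hence $A\cong A\otimes\cZ$. \qed

\begin{thebibliography}{99}

\bibitem{ABP} D. Archey, J. Buck and N. C. Phillips, \emph{Centrally large subalgebras and tracial $\cZ$-absorption}, Int. Math. Res. Not. (2018), 1857--1877.

\bibitem{C+} C. Conley, S. Jackson, D. Kerr, A. Marks, B. Seward and R. Tucker-Drob, \emph{F{\o}lner tilings for actions of amenable groups}, Math. Ann. 371 (2018), 663--683.

\bibitem{EN} G. A. Elliott and Z. Niu, \emph{The C*-algebra of a minimal homeomorphism of zero mean dimension}, Duke Math. J. 166 (2017), 2569--2594; arXiv:1406.2382.

\bibitem{E+} S. Evington, S. Hua, C. Schafhauser, A. Seth, A. Tikuisis and S. White, \emph{Regular simple nuclear C*-algebras}, arXiv:2610.09390.

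\bibitem{Ga} E. Gardella, \emph{Classifiability of crossed products}, arXiv:2610.06586.

\bibitem{GK} J. Giol and D. Kerr, \emph{Subshifts and perforation}, J. Reine Angew. Math. 639 (2010), 107--119.

\bibitem{GW} E. Glasner and B. Weiss, \emph{Weak orbit equivalence of Cantor minimal systems}, Internat. J. Math. 6 (1995), 559--579.

\bibitem{HO} I. Hirshberg and J. Orovitz, \emph{Tracially $\cZ$-absorbing C*-algebras}, J. Funct. Anal. 265 (2013), 765--785.

\bibitem{K} D. Kerr, \emph{Dimension, comparison, and almost finiteness}, J. Eur. Math. Soc. 22 (2020), 3697--3745.

\bibitem{KS} D. Kerr and G. Szab\'o, \emph{Almost finiteness and the small boundary property}, Comm. Math. Phys. 374 (2020), 1--31.

\bibitem{L} E. Lindenstrauss, \emph{Mean dimension, small entropy factors and an embedding theorem}, Publ. Math. IH\'ES 89 (1999), 227--262.

\bibitem{LW} E. Lindenstrauss and B. Weiss, \emph{Mean topological dimension}, Israel J. Math. 115 (2000), 1--24.

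\bibitem{MS} H. Matui and Y. Sato, \emph{Strict comparison and $\cZ$-absorption of nuclear C*-algebras}, Acta Math. 209 (2012), 179--196.

\bibitem{Na} P. Naryshkin, \emph{Polynomial growth, comparison, and the small boundary property}, Adv. Math. 406 (2022); arXiv:2108.04670.

\bibitem{Ni} Z. Niu, \emph{Comparison radius and mean topological dimension: Rokhlin property, comparison of open sets, and subhomogeneous C*-algebras}, J. Anal. Math. 146 (2022), 595--672.

\bibitem{O1} OpenAI, \emph{Cuntz comparison and Jiang--Su absorption}, preprint, September 2026, github.com/openai/math.

\bibitem{O2} OpenAI, \emph{Radius of comparison equals half the mean dimension}, preprint, September 2026, github.com/openai/math.

\bibitem{Os} P. A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. 71 (1965), 619--622.

\bibitem{RW} M. R{\o}rdam and W. Winter, \emph{The Jiang--Su algebra revisited}, J. Reine Angew. Math. 642 (2010), 129--155.

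\bibitem{Sz} G. Szab\'o, \emph{Equivariant property (SI) revisited}, Anal. PDE 14 (2021), 1199--1232.

\bibitem{Th} H. Thiel, \emph{Ranks of operators and pureness of C*-algebras}, arXiv:2610.06761.

\bibitem{To} A. S. Toms, \emph{K-theoretic rigidity and slow dimension growth}, Invent. Math. 183 (2011), 225--244.

\bibitem{TW08} A. S. Toms and W. Winter, \emph{$\cZ$-stable ASH algebras}, Canad. J. Math. 60 (2008), 703--720.

\bibitem{TW13} A. S. Toms and W. Winter, \emph{Minimal dynamics and K-theoretic rigidity: Elliott's conjecture}, Geom. Funct. Anal. 23 (2013), 467--481.

\bibitem{W10} W. Winter, \emph{Decomposition rank and $\cZ$-stability}, Invent. Math. 179 (2010), 229--301; arXiv:0806.2948.

\bibitem{W12} W. Winter, \emph{Nuclear dimension and $\cZ$-stability of pure C*-algebras}, Invent. Math. 187 (2012), 259--342.

\end{thebibliography}

\end{document}
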